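# Inapproximability in Two-Spin Systems Without Random Gadgets

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $Z_{\mathbf A}(G)$ be the partition function of the two-state spin system with interaction matrix

$$\mathbf A=\begin{bmatrix}\beta&1\\1&\gamma\end{bmatrix}.$$

Cai, Chen, Guo and Lu proved that for $(\beta,\gamma)$ in the unit square, other than $(0,0)$ and $(1,1)$, approximating $Z_{\mathbf A}$ on $d$-regular graphs is hard once $d\ge h/(1-\beta\gamma)$, where $h$ is an absolute constant. We give a short, elementary proof. The reduction starts from Max-Cut on cubic graphs and replaces the vertices of a weighted graph by sets of twins. It is deterministic, outputs simple graphs, and needs no case analysis in $\beta$ and $\gamma$. The same argument gives their hardness result outside the unit square, with the constant $8000$ lowered to $2000$.

## 1 Introduction

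In a two-state spin system, each vertex of a graph $G=(V,E)$ receives a spin $0$ or $1$. An edge has weight $\beta$ if both its ends have spin $0$, weight $\gamma$ if both have spin $1$, and weight $1$ otherwise. Here $\beta,\gamma\ge0$ are fixed. With $\mathbf A$ as above, the partition function is

$$Z_{\mathbf A}(G)=\sum_{\sigma:V\to\{0,1\}}\ \prod_{uv\in E}A_{\sigma(u),\sigma(v)}.$$

The choice $(\beta,\gamma)=(0,1)$ counts independent sets, and $\beta=\gamma$ gives the Ising model. We consider anti-ferromagnetic systems, those with $\beta\gamma<1$.

On regular graphs, the complexity of approximating $Z_{\mathbf A}$ is governed by uniqueness of the Gibbs measure on the regular tree. Inside the uniqueness region there are approximation schemes based on correlation decay [18, 15, 12]. On the hardness side, Luby and Vigoda [13] came within a constant factor of the threshold for the hardcore model. Dyer, Frieze and Jerrum [6] then used random bipartite graphs as gadgets, and Sly [16] reached the threshold with gadgets of this kind.

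Cai, Chen, Guo and Lu [4] came within a constant factor of the threshold throughout the unit square. Their proof establishes an expansion property of random gadgets, treats three ranges of $(\beta,\gamma)$ separately, and refers to earlier work for $\beta=0$. Outside the square it uses a first moment bound checked by computer. Sly and Sun [17] obtained the exact threshold for all anti-ferromagnetic systems by determining the free energy and the local limit of the Gibbs measure on tree-like bipartite expanders. Galanis, Štefankovič and Vigoda [7] independently obtained it for the hardcore and zero-field Ising models by the second moment method.

**Our Results.** We prove both theorems of [4] without analyzing any random graph or Gibbs measure. The contribution is the proof: unlike [17, 7], it does not reach the exact threshold.

**Theorem 1.** *There is an absolute constant $h$ for which the following holds. Let $\beta,\gamma\ge0$ satisfy $\beta\gamma<1$ and $(\beta,\gamma)\ne(0,0)$, and let $d$ be an integer with*

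$$d\ \ge\ h\cdot\frac{\max(1,\beta,\gamma)^d}{1-\beta\gamma}.\tag{1}$$

*Then, for some $c=c(\beta,\gamma,d)>0$, it is NP-hard to approximate $Z_{\mathbf A}(G)$ within a factor $e^{c|V(G)|}$ on simple $d$-regular graphs. In particular, a randomized polynomial-time algorithm achieving relative error $10^{-4}$ on these graphs would imply $\mathrm{NP}=\mathrm{RP}$.*

In the unit square, (1) reads $d\ge h/(1-\beta\gamma)$, so Theorem 1 contains the main theorem of [4]. The second theorem of [4] is the following statement with $8000$ in place of $2000$.

**Theorem 2.** *Let $0<\beta<1<\gamma$ and $\beta\gamma<1$. Put $\Delta'=\lceil -1/\ln(\beta\gamma)\rceil$ and $\Delta^*=\lceil1/\ln\gamma\rceil$. If $\Delta^*\ge2000\Delta'$, then the conclusions of Theorem 1 hold for $d=\Delta^*$.*

Appendix A compares (1) with the uniqueness condition, and Appendix B adds an external field.

**Proof Outline.** On a regular graph, $Z_{\mathbf A}$ is, up to a known factor, a sum over vertex sets $S$ in which each vertex of $S$ earns a reward and each edge inside $S$ pays a penalty. We take a vertex-weighted graph $B$ and replace each vertex by as many twins as its weight. Lemma 1 shows that the logarithm of the sum then measures the maximum weight of an independent set of $B$.

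For this to work, the penalty on a single edge of $B$ must cancel the reward of one of its ends. The penalty is weakest for the Ising model, where the reward of a vertex equals the penalty on half of its edges. We therefore arrange that every edge of $B$ has an end of weight about $d/2$. Lemma 2 encodes Max-Cut in such a graph.

Replacing vertices by twins is a classical device [14]. The closest earlier argument is that of Luby and Vigoda [13], who applied it to a bounded-degree gap problem for the hardcore model. Cubic Max-Cut is also the starting point of [17], and of Jerrum's reduction [9] for the Ising model with strong interactions. Inequality (8) below is a weighted form of a known quadratic formulation of the independence number [1], and the graph in Lemma 2 is a literal–clause graph of the kind familiar from [8]. What we add is the choice of weights and the truncation (9). Together they handle soft constraints uniformly, from the hardcore model to the Ising model.

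## 2 Proof of the Main Theorems

We use one standard consequence of the PCP theorem for each theorem. These take the place of Håstad's theorem in [4]. Write $\mathrm{mc}(F)$ for the size of a maximum cut of $F$, and $\mathrm{is}(F)$ for its independence number.

**Fact 1** (Berman and Karpinski [3]; see also [2] and [9, Section 3]). *There is a constant $0<\delta<1$ such that, given a $3$-regular graph $F$ on $n$ vertices and a number $t$, it is NP-hard to distinguish $\mathrm{mc}(F)\le t$ from $\mathrm{mc}(F)\ge t+\delta n$.*

**Fact 2** (Chlebík and Chlebíková [5]). *Given a $4$-regular graph $F$ on $n$ vertices and a number $t$, it is NP-hard to distinguish $\mathrm{is}(F)\le t$ from $\mathrm{is}(F)\ge t+n/100$.*

Fact 2 is recorded in [11, Theorem 2] for the complementary vertex cover problem, with a gap of at least $n/98.8$. We need it only for the explicit constant in Theorem 2.

By symmetry assume $\beta\le\gamma$, so that $\gamma>0$. Set

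$$\theta=\beta\gamma\in[0,1),\qquad \lambda=\gamma^{-d},\qquad L=\ln(1+\lambda).$$

When $\theta=0$ we read $\theta^0=1$ and $\ln(1/\theta)=+\infty$. For any graph $G$, let $e(S)$ be the number of edges inside a vertex set $S$, and define

$$P(G)=\sum_{S\subseteq V(G)}\lambda^{|S|}\,\theta^{e(S)}.$$

If $G$ is $d$-regular, exactly $|E(G)|-d|S|+e(S)$ edges have no end in $S$. Taking $S=\sigma^{-1}(0)$ gives

$$Z_{\mathbf A}(G)=\gamma^{|E(G)|}\,P(G).\tag{2}$$

A *$(p,r)$-template* is a simple graph $B$ with positive integer vertex weights $w_v$ such that

- every edge has an end of weight at least $p$, and
- the neighbors of each vertex have total weight between $d-r$ and $d$.

Let $W$ be the total weight of $B$, and let $\alpha(B)$ be the maximum weight of an independent set.

**Construction of $G$ from a template $B$.**

1. Replace each vertex $v$ by an independent set $C_v$ of $w_v$ vertices, and join all of $C_u$ to all of $C_v$ whenever $uv\in E(B)$. The resulting graph $H$ has $W$ vertices, with degrees between $d-r$ and $d$.
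2. Take $d$ disjoint copies of $H$. For each $x\in V(H)$, add $d-\deg_H(x)$ *filler* vertices, each joined to the $d$ copies of $x$.

The resulting graph $G$ is simple and $d$-regular. It has at most $rW$ fillers, and so at most $(d+r)W$ vertices. The next two lemmas are proved in Sections 3 and 4.

**Lemma 1.** *Let $G$ be constructed from a $(p,r)$-template $B$, where $p>0$. If $\tau\ge0$ satisfies $\tau^2\le pL\ln(1/\theta)$, then*

$$0\ \le\ \frac{\ln P(G)}{dL}-\alpha(B)\ \le\ \frac{\ln2}{L}\,|V(B)|+\left(\frac{\ln(1+\lambda e^{-\tau})}{L}+\frac rd\right)W.$$

**Lemma 2.** *Let $d\ge6$ and $k=\lfloor d/6\rfloor$. From a $3$-regular graph $F$ on $n$ vertices one can build, in polynomial time, a $(3k,5)$-template $B$ with*

$$|V(B)|=5n,\qquad W=9kn,\qquad \alpha(B)=k\,\bigl(3n+\mathrm{mc}(F)\bigr).$$

*Proof of Theorem 1.* Let $\delta$ be as in Fact 1, and put $\eta=\delta/20$ and $h=\eta^{-4}$. Write $J=\frac d2\ln(1/\theta)$.

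Condition (1) says that $d(1-\theta)\min(1,\lambda)\ge h$. Since $L\ge\frac12\min(1,\lambda)$ and $\ln(1/\theta)\ge1-\theta$, it follows that

$$d\ge h,\qquad dL\ge h/2,\qquad JL\ge h/4.\tag{3}$$

Also $\theta\le\gamma^2$ gives $\lambda\le e^J$, hence $1+\lambda\le2e^J$ and

$$L-\ln2\ \le\ \min(J,L)\ \le\ \sqrt{JL}.\tag{4}$$

Given a $3$-regular graph $F$, take $k$ and $B$ from Lemma 2 and construct $G$. We apply Lemma 1 with

$$\tau=(1-\eta)L+\ln(1/\eta).$$

To check its hypothesis, note that (3) and $\eta<1/20$ give $\frac\eta2\sqrt{JL}\ge\frac1{4\eta}\ge\ln(2/\eta)$. So by (4),

$$\tau\ \le\ (1-\eta)\sqrt{JL}+\ln(2/\eta)\ \le\ (1-\eta/2)\sqrt{JL}.$$

As $6k/d\ge1-5/h\ge1-\eta/2$, we get $\tau^2\le(6k/d)JL=3kL\ln(1/\theta)$, as required.

By the mean value theorem,

$$(1+\lambda)^\eta\ \ge\ 1+\eta\lambda(1+\lambda)^{\eta-1}\ =\ 1+\lambda e^{-\tau},$$

so $\ln(1+\lambda e^{-\tau})\le\eta L$. Moreover $kL\ge dL/12\ge h/24$. Dividing the bound of Lemma 1 by $k$, we obtain

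$$0\le\frac{\ln P(G)}{dkL}-3n-\mathrm{mc}(F)\le\left(\frac{5\ln2}{kL}+9\eta+\frac{45}d\right)n\le\left(9\eta+\frac{129}h\right)n\le\frac34\,\delta n.\tag{5}$$

It remains to read off the cut. The parameters $\beta,\gamma,d$ are fixed, so $|V(G)|$, $|E(G)|$ and $\ln P(G)$ are all $O(n)$. Let $c>0$ be small enough. By (2), an estimate of $Z_{\mathbf A}(G)$ within a factor $e^{c|V(G)|}$ yields a number $Y$ within $\delta n/10$ of $\ln P(G)/(dkL)-3n$. This computation needs the constants $\ln\gamma$ and $L$ only to a fixed precision. By (5),

- if $\mathrm{mc}(F)\le t$, then $Y\le t+0.85\,\delta n$;
- if $\mathrm{mc}(F)\ge t+\delta n$, then $Y\ge t+0.9\,\delta n$.

Fact 1 now gives the NP-hardness. For all large $n$, relative error $10^{-4}$ is within a factor $e^{c|V(G)|}$. A randomized algorithm with this error would therefore give $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$ [10]. □

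*Proof of Theorem 2.* Let $d=\Delta^*$. The hypothesis gives $d\ge2000$ and $d\ln(1/\theta)\ge2000$. From $d-1<1/\ln\gamma$ we get $0<d\ln\gamma<d/(d-1)<\ln3$. Thus $1/3<\lambda<1$ and $L>1/4$.

Let $k=\lfloor d/4\rfloor$, so that $k\ge500$ and $k\ge d/5$. Given a $4$-regular graph $F$ on $n$ vertices, give each vertex weight $k$. This is a $(k,3)$-template $B$ with $W=kn$ and $\alpha(B)=k\cdot\mathrm{is}(F)$. Since $kL\ln(1/\theta)\ge100$, Lemma 1 applies with $\tau=10$. After division by $k$ it gives

$$0\le\frac{\ln P(G)}{dkL}-\mathrm{is}(F)\le\left(\frac{\ln2}{125}+4e^{-10}+\frac3{2000}\right)n\le\frac34\cdot\frac n{100}.\tag{6}$$

We finish as in the proof of Theorem 1, with (6) in place of (5) and Fact 2 in place of Fact 1. □

## 3 Proof of Lemma 1

Write $\alpha=\alpha(B)$. The sets $S$ that avoid the fillers contribute exactly $P(H)^d$ to $P(G)$. Since $\theta\le1$, deleting the edges at the fillers cannot decrease $P(G)$. Hence

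$$P(H)^d\ \le\ P(G)\ \le\ P(H)^d\,e^{LrW}.$$

It therefore suffices to prove

$$e^{L\alpha}\ \le\ P(H)\ \le\ e^{L\alpha}\cdot2^{|V(B)|}\,(1+\lambda e^{-\tau})^W.\tag{7}$$

The graph $H$ has an independent set of size $\alpha$, whose subsets contribute $(1+\lambda)^\alpha=e^{L\alpha}$. This is the lower bound.

For the upper bound, we first claim that whenever $0\le z_v\le Lw_v$ for all $v\in V(B)$,

$$\sum_{v}z_v-\frac1{pL}\sum_{uv\in E(B)}z_uz_v\ \le\ L\alpha.\tag{8}$$

The left side is affine in each variable, so it has a maximizer with $z_v\in\{0,Lw_v\}$ for all $v$. Choose one with smallest support. Suppose the support contains an edge $uv$, labeled so that $w_v\ge p$. Setting $z_u$ to $0$ changes the left side by at least $-z_u+z_uz_v/(pL)\ge0$, contrary to the choice. So the support is independent, and (8) follows.

Now let $S\subseteq V(H)$, put $s_v=|S\cap C_v|$, and apply (8) to

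$$z_v=\min(Lw_v,\ \tau s_v).\tag{9}$$

We have $\sum_{uv}z_uz_v\le\tau^2\sum_{uv}s_us_v=\tau^2e(S)$. The hypothesis on $\tau$ says that $\theta\le e^{-\tau^2/(pL)}$. Therefore

$$\theta^{e(S)}\ \le\ \exp\Bigl(-\frac1{pL}\sum_{uv}z_uz_v\Bigr)\ \le\ e^{L\alpha}\prod_ve^{-z_v}\ \le\ e^{L\alpha}\prod_v\bigl(e^{-Lw_v}+e^{-\tau s_v}\bigr).$$

Multiply by $\lambda^{|S|}$ and sum over $S$. The sum factors over the sets $C_v$:

$$P(H)\ \le\ e^{L\alpha}\prod_v\sum_{T\subseteq C_v}\lambda^{|T|}\bigl(e^{-Lw_v}+e^{-\tau|T|}\bigr)\ =\ e^{L\alpha}\prod_v\Bigl(1+(1+\lambda e^{-\tau})^{w_v}\Bigr).$$

The factor for $v$ is at most $2(1+\lambda e^{-\tau})^{w_v}$, which proves (7). □

## 4 Proof of Lemma 2

For each vertex $i$ of $F$, create two adjacent vertices $x_i,\bar x_i$ of weight $3k$. For each edge $ij$ of $F$, create two vertices $y_{ij},y_{ji}$ of weight $k$. Join $y_{ij}$ to $x_i$ and $\bar x_j$, and join $y_{ji}$ to $x_j$ and $\bar x_i$.

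This graph $B$ has $5n$ vertices and total weight $9kn$, and every edge has an end of weight $3k$. A vertex of weight $k$ has two neighbors of weight $3k$. A vertex of weight $3k$ has one neighbor of weight $3k$ and three of weight $k$. So every neighborhood has weight $6k\in[d-5,d]$, and $B$ is a $(3k,5)$-template.

If an independent set contains neither $x_i$ nor $\bar x_i$, we can add $x_i$ and remove its neighbors of weight $k$ without losing weight. So some independent set of maximum weight contains exactly one of $x_i,\bar x_i$ for every $i$.

Consider any such selection, and let $U$ be the set of $i$ for which $\bar x_i$ is selected. The $y$-vertices are pairwise non-adjacent, and $y_{ij}$ can be added exactly when $i\in U$ and $j\notin U$. The best completion thus has weight $3kn$ plus $k$ times the number of edges of $F$ leaving $U$. Maximizing over $U$ gives $\alpha(B)=k(3n+\mathrm{mc}(F))$. □

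## A Uniqueness

Assume again that $\beta\le\gamma$. The uniqueness condition for the $d$-regular tree is $|f'(\hat x)|<1$, where $\hat x$ is the positive fixed point of $f(x)=\bigl(\frac{\beta x+1}{x+\gamma}\bigr)^{d-1}$; see [12]. Since $f$ is decreasing, $\hat x\le f(0)=\gamma\lambda$. Hence

$$|f'(\hat x)|=\frac{(d-1)(1-\theta)\,\hat x}{(\beta\hat x+1)(\hat x+\gamma)}<d(1-\theta)\min(1,\lambda).$$

So uniqueness holds whenever (1) fails with $h=1$. In this sense Theorem 1 covers the non-uniqueness region up to the value of $h$, both inside and outside the unit square.

## B Spin Systems with External Field

Let $Z_{\mathbf A,\mu}$ be the partition function in which each vertex of spin $0$ carries an extra factor $\mu>0$. On a $d$-regular graph this replaces $\lambda$ by $\mu\lambda$ in (2). Consequently

$$Z_{\mathbf A,\mu}(G)=\mu^{|E(G)|/d}\,Z_{\mathbf A'}(G),$$

where $\mathbf A'$ has parameters $\beta'=\beta\mu^{1/d}$ and $\gamma'=\gamma\mu^{-1/d}$. This is the translation used in [4]. Theorems 1 and 2 thus hold for $Z_{\mathbf A,\mu}$ whenever $(\beta',\gamma',d)$ satisfies their hypotheses.
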